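# Causal and conditional tail coefficients: asymptotic normality by counting and conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher and Krali (2026) proved that the rank-based estimator of the causal tail coefficient (CTC) is asymptotically linear and normal for every intermediate threshold sequence. Their proof combines a two-parameter functional central limit theorem with an expansion of the tail quantile process. We give a short, elementary proof under the same assumptions. The $k$ observations selected by ranks differ from those selected with known margins in only $O_{\mathbb P}(\sqrt k)$ indices. Given the conditioning variables, the corresponding summands are independent and almost centered, so one variance bound shows that they are negligible. With Hoeffding's inequality in place of this bound, the argument is uniform in the threshold and covers general conditional tail coefficients. It also gives explicit remainder rates. The joint, functional and bootstrap limit theorems of Bücher and Krali follow as well.

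## 1 Introduction

When a large shock travels through a system, an extreme cause tends to produce an extreme effect, whereas an extreme effect may have many explanations. The causal tail coefficient of Gnecco et al. (2021) measures this asymmetry. Its estimator selects the $k$ largest of $n$ observations of one variable and averages the normalized ranks of a second variable over them. Since $k$ is small compared with $n$, the sampling error matters. The main obstacle to analyzing it is that the selection threshold depends on the data.

**Limit theory for the CTC.** Gnecco et al. (2021) proved consistency in heavy-tailed linear models. For such models, Leimenstoll and Schienle (2026, Theorem 4.1) obtained a normal limit when neither variable causes the other and any confounder has a lighter tail. The general theorem is due to Bücher and Krali (2026), henceforth BK. It assumes only a boundary condition on the copula, together with $k\to\infty$ and $k/n\to0$.

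The proof in BK starts from a functional central limit theorem for known margins, obtained by checking entropy and measurability conditions for a two-parameter class of functions. It then expands the random threshold by a Vervaat-type inversion, inserts it using asymptotic equicontinuity, and linearizes the mean function. The result for a single threshold is deduced as a special case, so it depends on all these steps.

**Concomitants and nearest neighbors.** Up to the ranking of the second variable, the estimator is an average of concomitants of order statistics, that is, a nearest neighbor regression estimator at a boundary point. Conditioning on the covariates and separating regression function from residual is the classical approach to such sums (Bhattacharya, 1974, 1976). Functional limit theorems were also given by Davydov and Egorov (2000) and Portier (2021), and by Bhattacharya and Mack (1987) for varying $k$ under second-order smoothness. Bugni et al. (2026) approximate the selected responses by an IID sample, assuming differentiability in quadratic mean and, for a scalar covariate, $k=o(n^{2/3})$. Neither assumption is available here.

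**Our contribution.** We compare the two selected index sets directly and never expand the random threshold. For the CTC, the proof uses the variance of a binomial variable, one conditional variance, the $n^{-1/2}$ rate of the empirical distribution function, and Lindeberg's theorem. Uniformity in the threshold needs only Doob's and Hoeffding's inequalities in addition. Neither linearization uses weak convergence of processes. We recover Theorems 2.7, 3.1, 3.3, 6.3 and 6.5 and Corollary 6.4 of BK at full strength, without invoking any result of that paper.

The individual devices are known. The conditioning is Bhattacharya's. Comparing a sample of fixed size with a nested sample of binomial size goes back to Hájek (1960). BK count the same index discrepancy in their bootstrap proof; our point is that this count, combined with conditioning, already proves the linearization. We follow BK in the treatment of the second margin, in the integration by parts behind Lemma 2.1, and in the routine passage to the matrix results of Section 3.

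**Organization of the paper.** Section 2 treats a single CTC and Section 3 the CTC matrix. Section 4 allows general coefficients and a varying threshold. Appendix A contains the proofs; that of the main result, Theorem 2.2, is complete within Appendix A.1. The textbook facts we use are stated in Appendix B.

## 2 The bivariate causal tail coefficient

### 2.1 Definition and regression representation

Suppose that $X_1$ and $X_2$ have continuous CDFs $F_1$ and $F_2$. Put $V_j=1-F_j(X_j)$, and let $D$ be the CDF of $(V_1,V_2)$, the survival copula. The CTC is

$$
\Gamma=\lim_{h\downarrow0}\mathbb E[1-V_2\mid V_1\le h].
$$

We work under the following assumption of BK, in which $\partial_1^+$ is the right derivative in the first argument.

**Condition (D).** For almost every $v\in(0,1)$, the function $u\mapsto\partial_1^+D(u,v)$ is defined on some interval $[0,\varepsilon_v)$ and is continuous at $0$.

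The condition enters only through the next lemma.

**Lemma 2.1.** *Assume (D). As $h\downarrow0$, the law $\mathcal L(V_2\mid V_1\le h)$ converges weakly to the law of a random variable $Z$. For each Lipschitz function $g:[0,1]\to\mathbb R$, there is a bounded Borel function $m$ on $[0,1)$ such that*

$$
m(V_1)=\mathbb E[g(V_2)\mid V_1]\ \text{ a.s.},\qquad \lim_{u\downarrow0}m(u)=m(0)=\mathbb E[g(Z)].
$$

Given $g$, put $G(0)=m(0)$ and, for $z,h\in(0,1)$,

$$
G(z)=\mathbb E[g(V_2)\mid V_1\le z]=\frac1z\int_0^z m(u)\,\mathrm du,\qquad
\omega(h)=\sup_{u,u'\in[0,h]}|m(u)-m(u')|.
$$

Then $\omega(h)\to0$ as $h\downarrow0$. Since $G$ is an average of $m$,

$$
|m(u)-G(z)|\le\omega(h),\qquad u,z\in[0,h].\tag{2.1}
$$

In Sections 2 and 3 we take $g(v)=1-v$.

### 2.2 Estimation and asymptotic normality

Let $(X_{i1},X_{i2})$, $i\in[n]$, be independent copies of $(X_1,X_2)$. Write $V_{ij}=1-F_j(X_{ij})$ and $\widehat V_{ij}=1-R_{ij}/(n+1)$, where $R_{ij}$ is the rank of $X_{ij}$ within the $j$th coordinate. Ties have probability zero and are ignored. Throughout,

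$$
k=k_n\in[n],\qquad k\to\infty,\qquad t:=k/n\to0,
$$

and $\sum_i$ denotes summation over $[n]$. The estimator and its pre-asymptotic target are

$$
\widehat\Gamma_n=\frac1k\sum_i(1-\widehat V_{i2})\mathbf 1(\widehat V_{i1}\le t),\qquad \Gamma_n=G(t).
$$

The main result is Theorem 2.7 of BK, with a rate added for the remainder.

**Theorem 2.2.** *Under (D),*

$$
\sqrt k(\widehat\Gamma_n-\Gamma_n)=\frac1{\sqrt k}\sum_i(1-V_{i2}-\Gamma_n)\mathbf 1(V_{i1}\le t)+O_{\mathbb P}\big(\sqrt t+\omega(2t)+k^{-1/4}\big).\tag{2.2}
$$

*The remainder is $o_{\mathbb P}(1)$, and $\sqrt k(\widehat\Gamma_n-\Gamma_n)\rightsquigarrow\mathcal N(0,\operatorname{Var}(Z))$.*

The case $\operatorname{Var}(Z)=0$ is included. If $\sqrt k(\Gamma_n-\Gamma)\to0$, the same limit holds with centering at $\Gamma$.

## 3 The causal tail coefficient matrix

Now let the observations have a fixed dimension $d$ and continuous margins. Define $\boldsymbol V=(V_1,\dots,V_d)$ as above, and let $\mathcal P_2$ be the set of ordered pairs of distinct indices in $[d]$. For $(j,\ell)\in\mathcal P_2$, the objects $D,\Gamma,\Gamma_n,\widehat\Gamma_n$ belonging to $(X_j,X_\ell)$ are written $D_{j\ell},\Gamma_{j\ell},\Gamma^{(n)}_{j\ell},\widehat\Gamma_{j\ell}$. Joint convergence requires a second assumption of BK.

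**Condition (M).** For all $j,s\in[d]$, possibly equal, the measures $h^{-1}\mathbb P(\boldsymbol V\in\cdot\,,\,V_j\le h,\,V_s\le h)$ converge weakly, as $h\downarrow0$, to a finite measure $\nu_{\{j,s\}}$ on $[0,1]^d$.

Define vectors $\boldsymbol a_i$ and $\widehat{\boldsymbol a}_i$, indexed by $\mathcal P_2$, by

$$
a_{i,j\ell}=\frac{1-V_{i\ell}-\Gamma^{(n)}_{j\ell}}{\sqrt k}\mathbf 1(V_{ij}\le t),\qquad
\widehat a_{i,j\ell}=\frac{1-\widehat V_{i\ell}-\widehat\Gamma_{j\ell}}{\sqrt k}\mathbf 1(\widehat V_{ij}\le t).
$$

**Theorem 3.1.** *If each $D_{j\ell}$ satisfies (D), then*

$$
\sqrt k\big(\widehat\Gamma_{j\ell}-\Gamma^{(n)}_{j\ell}\big)_{(j,\ell)\in\mathcal P_2}=\sum_i\boldsymbol a_i+o_{\mathbb P}(1).
$$

*If (M) also holds, this vector converges weakly to $\mathcal N(0,\Sigma)$, where*

$$
\Sigma_{j\ell;sp}=\int(1-v_\ell-\Gamma_{j\ell})(1-v_p-\Gamma_{sp})\,\nu_{\{j,s\}}(\mathrm d\boldsymbol v).
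$$

For the bootstrap, let $\xi_1,\xi_2,\dots$ be IID multipliers with mean $0$ and variance $1$, independent of the data. We write $\rightsquigarrow_\xi$ when the bounded Lipschitz distance between the conditional law given the data and the limit law tends to zero in probability.

**Theorem 3.2 (Covariance estimation and bootstrap).** *Assume (M), and (D) for each $D_{j\ell}$. Then*

$$
\sum_i\widehat{\boldsymbol a}_i\widehat{\boldsymbol a}_i^\top=\Sigma+o_{\mathbb P}(1),\qquad \sum_i\xi_i\widehat{\boldsymbol a}_i\rightsquigarrow_\xi\mathcal N(0,\Sigma).
$$

## 4 Beyond the CTC: general coefficients and varying thresholds

Return to $d=2$. Fix a Lipschitz function $g:[0,1]\to\mathbb R$ and $T>0$, and let $\|\cdot\|$ be the supremum norm on $[0,T]$. With $G$ and $\omega$ now associated with this $g$, define, for large $n$,

$$
\widehat H_n(x)=\frac1k\sum_i g(\widehat V_{i2})\mathbf 1(\widehat V_{i1}\le tx),\qquad H_n(x)=xG(tx),
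$$

$$
\mathbb H_n=\sqrt k(\widehat H_n-H_n),\qquad
\mathbb L_n(x)=\frac1{\sqrt k}\sum_i\{g(V_{i2})-G(tx)\}\mathbf 1(V_{i1}\le tx).
$$

The next three statements contain Theorem 6.3, Corollary 6.4 and Theorem 6.5 of BK, respectively.

**Theorem 4.1 (Uniform linearization).** *Under (D),*

$$
\|\mathbb H_n-\mathbb L_n\|=O_{\mathbb P}\big(\sqrt t+\omega(2tT)+k^{-1/4}\sqrt{\log k}\big)=o_{\mathbb P}(1).
$$

**Corollary 4.2 (Functional CLT).** *Under (D), $\mathbb H_n\rightsquigarrow\sigma W$ in $\ell^\infty([0,T])$, where $\sigma^2=\operatorname{Var}(g(Z))$ and $W$ is a standard Brownian motion.*

**Theorem 4.3 (Functional bootstrap).** *Put $\widehat{\mathbb H}_n(0)=0$ and, for $x>0$,*

$$
\widehat{\mathbb H}_n(x)=\frac1{\sqrt k}\sum_i\xi_i\Big\{g(\widehat V_{i2})-\frac{\widehat H_n(x)}x\Big\}\mathbf 1(\widehat V_{i1}\le tx).
$$

*Under (D), $\widehat{\mathbb H}_n\rightsquigarrow_\xi\sigma W$ in $\ell^\infty([0,T])$.*

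## A Proofs

### A.1 Proofs for Section 2

*Proof of Lemma 2.1.* The CDFs $D(h,\cdot)/h$ belong to laws on $[0,1]$ and, by (D), converge almost everywhere as $h\downarrow0$. All subsequential weak limits therefore coincide, which proves the first claim.

Let $q(u,v)=\limsup_{l\to\infty}l\{D(u+1/l,v)-D(u,v)\}$, with $l\in\mathbb N$. This is a Borel function with values in $[0,1]$. Since $D(\cdot,v)$ is Lipschitz, $D(z,v)=\int_0^zq(u,v)\,\mathrm du$. Define

$$
m(u)=g(1)-\int_0^1g'(v)q(u,v)\,\mathrm dv.
$$

From $g(V_2)=g(1)-\int_0^1g'(v)\mathbf 1(V_2\le v)\,\mathrm dv$ and Fubini's theorem,

$$
\mathbb E[g(V_2)\mathbf 1(V_1\le z)]=\int_0^zm(u)\,\mathrm du,\qquad z\in[0,1].
$$

Thus $m(V_1)=\mathbb E[g(V_2)\mid V_1]$. By (D), $q(u,v)\to q(0,v)$ as $u\downarrow0$ for almost every $v$, so $m(u)\to m(0)$ by dominated convergence. Dividing the last display by $z$ and letting $z\downarrow0$ gives $m(0)=\mathbb E[g(Z)]$. ∎

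*Proof of Theorem 2.2.* Assume $2t<1$, and put

$$
I_i=\mathbf 1(V_{i1}\le t),\quad \widehat I_i=\mathbf 1(\widehat V_{i1}\le t),\quad \Delta_i=\widehat I_i-I_i,\quad \epsilon_i=g(V_{i2})-m(V_{i1}).
$$

We have $\sum_i\widehat I_i=k$, while $N=\sum_iI_i$ is binomial with parameters $n$ and $t$. The two families of indicators select the $k$ smallest and the $N$ smallest of the $V_{i1}$. The selected sets are thus nested, and

$$
\sum_i|\Delta_i|=|N-k|,\qquad \mathbb E|N-k|\le\sqrt k.\tag{A.1}
$$

Since $\sum_i\widehat I_i=k$, we have the exact identity

$$
\begin{aligned}
&k(\widehat\Gamma_n-\Gamma_n)-\sum_i(1-V_{i2}-\Gamma_n)I_i\\
&\qquad=\sum_i(V_{i2}-\widehat V_{i2})\widehat I_i+\sum_i\{m(V_{i1})-\Gamma_n\}\Delta_i+\sum_i\epsilon_i\Delta_i.
\end{aligned}\tag{A.2}
$$

We bound the three sums on the right.

1. The first is at most $k\max_i|\widehat V_{i2}-V_{i2}|=O_{\mathbb P}(k/\sqrt n)$ in absolute value, by (B1).

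2. By Chebyshev's inequality, with probability tending to one at least $k$ of the $V_{i1}$ lie in $[0,2t]$. On this event, $\Delta_i\ne0$ implies $V_{i1}\le2t$. By (2.1) and (A.1), the second sum is then at most $\omega(2t)|N-k|=\omega(2t)\,O_{\mathbb P}(\sqrt k)$ in absolute value.

3. Condition on $\mathcal F=\sigma(V_{11},\dots,V_{n1})$. The $\Delta_i$ are then constants. Because the observations are independent, the $\epsilon_i$ are conditionally independent and centered, and $|\epsilon_i|\le1$. Hence
$$
\mathbb E\Big(\sum_i\epsilon_i\Delta_i\Big)^2\le\mathbb E\sum_i\Delta_i^2\le\sqrt k,
$$
and the third sum is $O_{\mathbb P}(k^{1/4})$.

Dividing (A.2) by $\sqrt k$ proves (2.2). Its leading term is a sum of independent centered variables bounded by $k^{-1/2}$, with total variance $\operatorname{Var}(V_2\mid V_1\le t)\to\operatorname{Var}(Z)$. Lindeberg's theorem (B2) completes the proof. ∎

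### A.2 Proofs for Section 3

*Proof of Theorem 3.1.* The expansion is (2.2), applied to each pair. The $\boldsymbol a_i$ are independent and centered, with entries bounded by $k^{-1/2}$. Their sum has covariances

$$
t^{-1}\mathbb E\big[(1-V_\ell-\Gamma^{(n)}_{j\ell})(1-V_p-\Gamma^{(n)}_{sp})\mathbf 1(V_j\le t,V_s\le t)\big].
$$

Replacing $\Gamma^{(n)}_{j\ell}$ and $\Gamma^{(n)}_{sp}$ by their limits changes this by $o(1)$. By (M), it therefore converges to $\Sigma_{j\ell;sp}$, and (B2) applies. ∎

*Proof of Theorem 3.2.* The mean of $\sum_i\boldsymbol a_i\boldsymbol a_i^\top$ tends to $\Sigma$, and each entry has variance at most $nt/k^2=1/k$. For each pair $(j,\ell)$, with $N_j=\sum_i\mathbf 1(V_{ij}\le t)$, (A.1), (B1) and Theorem 2.2 give

$$
\sum_i(\widehat a_{i,j\ell}-a_{i,j\ell})^2\le2\Big(\max_i|\widehat V_{i\ell}-V_{i\ell}|+|\widehat\Gamma_{j\ell}-\Gamma^{(n)}_{j\ell}|\Big)^2+\frac{2|N_j-k|}k=o_{\mathbb P}(1).
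$$

The first claim follows by the Cauchy–Schwarz inequality.

Given the data, $\sum_i\xi_i\widehat{\boldsymbol a}_i$ has covariance matrix $\sum_i\widehat{\boldsymbol a}_i\widehat{\boldsymbol a}_i^\top$. Since $|\widehat{\boldsymbol a}_i|\le d/\sqrt k$, its Lindeberg sum at level $\eta>0$ is at most

$$
\mathbb E\big[\xi_1^2\mathbf 1(|\xi_1|>\eta\sqrt k/d)\big]\sum_i|\widehat{\boldsymbol a}_i|^2.
$$

Every subsequence has a further subsequence along which the covariance matrix converges almost surely. Along it, (B2) applies conditionally for almost all data, which proves the second claim. ∎

### A.3 Proofs for Section 4

After multiplying $g$ by a positive constant, we may assume that $g$ is $1$-Lipschitz and $|g|\le1/2$. Take $n$ so large that $2tT<1$. Define $I_i(x),\widehat I_i(x),\Delta_i(x)$ and $N(x)$ as in Appendix A.1, with $tx$ in place of $t$, and keep the definitions of $\epsilon_i$ and $\mathcal F$. For $x\in[0,T]$,

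$$
r(x):=\sum_i\widehat I_i(x)=\lfloor kx+tx\rfloor,\qquad |r(x)-kx|\le1,\qquad r(x)\le2kx.
$$

*Proof of Theorem 4.1.* As in (A.1),

$$
\sum_i|\Delta_i(x)|=|N(x)-r(x)|\le K:=\|N-r\|.
$$

Since $\mathbb P(V_1>u'\mid V_1>u)=(1-u')/(1-u)$ for $u\le u'<1$, the process

$$
\frac{kx-N(x)}{1-tx}=\sum_i\Big\{\frac{\mathbf 1(V_{i1}>tx)}{1-tx}-1\Big\},\qquad x\in[0,T],
$$

is a martingale. Its second moment at $T$ is $kT/(1-tT)\le2kT$. Doob's inequality (B3) therefore gives $K=O_{\mathbb P}(\sqrt k)$.

The identity (A.2) now has an additional rounding term:

$$
\begin{aligned}
\sqrt k\{\mathbb H_n(x)-\mathbb L_n(x)\}
={}&\sum_i\{g(\widehat V_{i2})-g(V_{i2})\}\widehat I_i(x)+\sum_i\{m(V_{i1})-G(tx)\}\Delta_i(x)\\
&+\sum_i\epsilon_i\Delta_i(x)+G(tx)\{r(x)-kx\}.
\end{aligned}
$$

The rounding term is bounded by $1$. The first sum is bounded by $2kT\max_i|\widehat V_{i2}-V_{i2}|=O_{\mathbb P}(k/\sqrt n)$. By Chebyshev's inequality, $N(2T)\ge r(T)$ with probability tending to one. On this event, $\Delta_i(x)\ne0$ implies $V_{i1}\le2tT$, so (2.1) bounds the second sum by $\omega(2tT)K$. None of these bounds depends on $x$.

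For the third sum, note that the vector $(\Delta_i(x))_{i\in[n]}$ is determined by the two nondecreasing integers $N(x)$ and $r(x)$. As $x$ runs through $[0,T]$, it thus takes at most $N(T)+r(T)+1$ values. Given $\mathcal F$, these values and $K$ are fixed. Applying Hoeffding's inequality (B4) conditionally to each value, and then a union bound, we get

$$
\mathbb P\Big(\Big\|\sum_i\epsilon_i\Delta_i\Big\|>2\sqrt{K\log k}\Big)\le\frac{2\,\mathbb E[N(T)+r(T)+1]}{k^2}\le\frac{4(kT+1)}{k^2}\to0.
$$

The third sum is therefore uniformly $O_{\mathbb P}(k^{1/4}\sqrt{\log k})$. Division by $\sqrt k$ proves the theorem. ∎

*Proof of Corollary 4.2.* We may take $T$ to be an integer. The variables $f_x=\{g(V_2)-G(tx)\}\mathbf 1(V_1\le tx)$ are centered. For $x\le y$, we have $f_xf_y=f_x^2+\{G(tx)-G(ty)\}f_x$, and hence $\mathbb E[f_xf_y]=\mathbb E[f_x^2]$. By Lemma 2.1,

$$
\operatorname{Cov}(\mathbb L_n(x),\mathbb L_n(y))=t^{-1}\mathbb E[f_x^2]\to x\sigma^2.
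$$

By (B2), the finite-dimensional distributions of $\mathbb L_n$ converge to those of $\sigma W$.

Next, $|f_y-f_x|\le1$. As the mean minimizes the mean squared deviation,

$$
\mathbb E(f_y-f_x)^2=\mathbb Ef_y^2-\mathbb Ef_x^2\le\mathbb E\big[\{g(V_2)-G(tx)\}^2\mathbf 1(V_1\le ty)\big]-\mathbb Ef_x^2\le t(y-x).
$$

Expanding the fourth power of a centered IID sum now gives, for $y-x\ge1/k$,

$$
\mathbb E\{\mathbb L_n(y)-\mathbb L_n(x)\}^4\le\frac{y-x}k+3(y-x)^2\le4(y-x)^2.
$$

Let a bar denote linear interpolation on the grid $\{0,1/k,\dots,T\}$. By linearity within cells and Minkowski's inequality, $\mathbb E\{\overline{\mathbb L}_n(y)-\overline{\mathbb L}_n(x)\}^4\le4\cdot3^4(y-x)^2$ for all $x,y$. Thus $\overline{\mathbb L}_n$ is tight by (B5).

On each cell, $r$ increases by at most $2$, and $H_n(x)=\int_0^xm(ts)\,\mathrm ds$ varies by at most $1/(2k)$. Consequently, $\|\mathbb H_n-\overline{\mathbb H}_n\|\le2/\sqrt k$. Also, $\|\overline{\mathbb H}_n-\overline{\mathbb L}_n\|\le\|\mathbb H_n-\mathbb L_n\|=o_{\mathbb P}(1)$. The processes $\mathbb H_n$, $\mathbb L_n$ and $\overline{\mathbb L}_n$ are therefore uniformly within $o_{\mathbb P}(1)$ of each other, and all three converge weakly to $\sigma W$. ∎

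*Proof of Theorem 4.3.* Relabel the observations so that $\widehat V_{i1}=i/(n+1)$. This does not change the conditional law of $\widehat{\mathbb H}_n$. Put $\mu=\mathbb E[g(Z)]$, $c_{ni}=\{g(\widehat V_{i2})-\mu\}/\sqrt k$ and $b_n(x)=\widehat H_n(x)/x-\mu$, with $b_n(0)=0$. Then $|b_n|\le2$ and

$$
\widehat{\mathbb H}_n=S_n-b_nW_n,\qquad S_n(x)=\sum_{i\le r(x)}c_{ni}\xi_i,\qquad W_n(x)=\frac1{\sqrt k}\sum_{i\le r(x)}\xi_i.
$$

Let $\tau_n(x)=\sum_{i\le r(x)}c_{ni}^2$. Corollary 4.2, applied to $g$ and to $(g-\mu)^2$, shows that $\widehat H_n(x)\to\mu x$ and $\tau_n(x)\to\sigma^2x$ uniformly on $[0,T]$, in probability. Passing to subsequences as before, we may fix data for which both uniform limits hold.

For $\eta\in(0,T)$, Doob's inequality gives

$$
\mathbb E_\xi\|b_nW_n\|^2\le32\eta+8T\sup_{x\in[\eta,T]}b_n(x)^2\to32\eta,
$$

so $b_nW_n$ is negligible. If $\sigma=0$, so is $S_n$, since $\mathbb E_\xi\|S_n\|^2\le4\tau_n(T)$. If $\sigma>0$, then

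$$
S_n(x)=\sqrt{\tau_n(T)}\,P_n\big(\tau_n(x)/\tau_n(T)\big),
$$

where $P_n$ is the polygon in (B6) for the weights $c_{ni}$, $i\le r(T)$. These weights are bounded by $k^{-1/2}$, and $\tau_n(x)/\tau_n(T)\to x/T$ uniformly. Hence $S_n\rightsquigarrow\sigma\sqrt T\,W(\cdot/T)$, which has the law of $\sigma W$. ∎

## B Auxiliary results

Theorem 2.2 and Section 3 use only (B1) and (B2). Theorem 4.1 uses only (B1), (B3) and (B4).

**(B1) Empirical distribution function** (Dvoretzky et al., 1956). The empirical CDF $\mathbb F_n$ of $n$ independent standard uniform variables satisfies $\sup_{u\in[0,1]}|\mathbb F_n(u)-u|=O_{\mathbb P}(n^{-1/2})$. For the sample $V_{1j},\dots,V_{nj}$ we have $\widehat V_{ij}=n\mathbb F_n(V_{ij})/(n+1)$, so $\max_i|\widehat V_{ij}-V_{ij}|=O_{\mathbb P}(n^{-1/2})$.

**(B2) Lindeberg's theorem** (van der Vaart, 1998, Proposition 2.27). For each $n$, let the $Y_{ni}$ be independent centered random vectors. Suppose that $\sum_i\operatorname{Cov}(Y_{ni})\to\Sigma$, possibly singular, and that $\sum_i\mathbb E[|Y_{ni}|^2\mathbf 1(|Y_{ni}|>\eta)]\to0$ for all $\eta>0$. Then $\sum_iY_{ni}\rightsquigarrow\mathcal N(0,\Sigma)$.

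**(B3) Doob's inequality.** A right-continuous square-integrable martingale $M$ on $[0,T]$ satisfies $\mathbb E\|M\|^2\le4\,\mathbb E[M(T)^2]$.

**(B4) Hoeffding's inequality** (Hoeffding, 1963). If $S$ is a sum of at most $K$ independent centered variables with values in $[-1,1]$, then $\mathbb P(|S|>s\sqrt K)\le2e^{-s^2/2}$ for $s>0$.

**(B5) Kolmogorov's criterion** (Billingsley, 1968, Theorem 12.3). Continuous processes $Y_n$ with $Y_n(0)=0$ and $\mathbb E|Y_n(y)-Y_n(x)|^4\le C(y-x)^2$ for all $n,x,y$ form a tight sequence in $C([0,T])$.

**(B6) Invariance principle for weighted sums** (a special case of Prokhorov, 1956). Let the $\xi_i$ be IID with mean $0$ and variance $1$. Let $c_{n1},\dots,c_{nr_n}$ be constants with $s_n^2=\sum_{i\le r_n}c_{ni}^2>0$ and $\max_i|c_{ni}|/s_n\to0$. Then the polygon $P_n$ with vertices $\big(s_n^{-2}\sum_{i\le j}c_{ni}^2,\ s_n^{-1}\sum_{i\le j}c_{ni}\xi_i\big)$, $0\le j\le r_n$, converges weakly in $C([0,1])$ to a standard Brownian motion.
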